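\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\pr}{\mathrm{pr}}

\title{Nef Cycles of Higher Codimension on Varieties with a Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how much symmetry is needed for Grothendieck's two questions on nef cycles to have positive answers. On a smooth projective variety of complexity at most three under a reductive group, we show that nef classes are pseudoeffective and that products of nef classes are nef. Both statements fail in complexity four, even for a torus action with finitely many fixed points.
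\end{abstract}
\maketitle

\section{Introduction}
A cycle class on a smooth complex projective variety is \emph{nef} if it has nonnegative degree on every subvariety of complementary dimension. In a 1964 letter to Mumford, quoted in \cite[Remark 2.3]{DELV}, Grothendieck asked whether two basic properties of nef divisors persist in higher codimension.
\begin{enumerate}
\item[(G1)] Is every nef class pseudoeffective?
\item[(G2)] Is the product of two nef classes nef?
\end{enumerate}
We say that a variety satisfies (G1) or (G2) if the answer on it is yes. By duality, (G1) is the case of (G2) in which the two codimensions are complementary.

Debarre, Ein, Lazarsfeld and Voisin showed that both statements fail on certain abelian varieties, and asked for other examples \cite[Problem 6.12]{DELV}. Rempel found further abelian examples \cite{Re}, and Ottem found hyperk\"ahler ones \cite{Ot}. In the positive direction, Li proved that smooth complete spherical varieties, toric varieties among them, satisfy (G1) and (G2) \cite{Li}. His proof builds on \cite{Hi,FMSS} and depends on a Borel subgroup having finitely many orbits.

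This leaves the problem of which group actions force positive answers. There are three natural ways to weaken sphericity. One can allow positive \emph{complexity}, which is the codimension of a general orbit of a Borel subgroup. One can ask only for a torus action with finitely many fixed points. Or one can ask only for an open orbit. We know of no earlier general result on (G1) or (G2) in any of these settings, and we treat all three. Our first result raises the complexity in Li's theorem from zero to three.

\begin{thm}\label{thm:positive}
Let a connected reductive group act on a smooth projective variety $X$ with complexity at most three. Then $X$ satisfies (G1) and (G2). Moreover, the pullback of a nef class on $X$ under any morphism from a smooth projective variety is pseudoeffective.
\end{thm}

The dimension of $X$ is arbitrary, and Theorem \ref{thm:modality} gives a version for groups that are not reductive. As in \cite{FMSS,Li}, we degenerate a graph to a cycle stable under a Borel subgroup. Its components are no longer products, but each is swept out by a family of orbit closures, and a nef class descends to a nef class on the base of that family.

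One might expect that the size of the fixed locus is what really matters. A torus action with finitely many fixed points paves a smooth projective variety by affine spaces \cite{BB}, just as in the toric case. Our second result shows that this is not enough, and that the bound in Theorem \ref{thm:positive} is optimal even among such varieties.

\begin{thm}\label{thm:torus}
For every $n\geq 6$, there is a smooth projective rational $n$-fold with a torus action of complexity four and finitely many fixed points which carries, in each codimension $3\leq k\leq n-3$, a nef class that is not pseudoeffective.
\end{thm}

The bound is also optimal for varieties with an open orbit.

\begin{thm}\label{thm:open}
Let $G$ be $\mathrm{PGL}(2)^4$ or $\Ga^7$, acting on itself by left translation. Then $G$ has a smooth projective equivariant compactification that does not satisfy (G2). For $G=\mathrm{PGL}(2)^4$, its complexity is four.
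\end{thm}

Two cases are not decided here. These are fivefolds with a $\Gm$-action having finitely many fixed points, and the weaker statement (G1) for varieties of large complexity with an open orbit.

Section \ref{sec:prelim} collects background on cones of cycles, group actions and flat families. Section \ref{sec:criterion} proves Theorem \ref{thm:positive} and gives examples. Section \ref{sec:seed} constructs the two nef classes on which our counterexamples are based. Sections \ref{sec:torus} and \ref{sec:open} prove Theorems \ref{thm:torus} and \ref{thm:open}.

\section{Preliminaries}\label{sec:prelim}
We work over $\CC$. Varieties are irreducible, and subvarieties are closed.

\subsection{Cones of cycles}
For a smooth projective variety $X$, let $N^k(X)$ be the real vector space of codimension $k$ cycles modulo numerical equivalence. It is zero unless $0\leq k\leq\dim X$. A class is \emph{pseudoeffective} if it is a limit of effective classes. By duality, this holds exactly when it pairs nonnegatively with every nef class of complementary codimension. Pullbacks of nef classes are nef, and pushforwards of pseudoeffective classes are pseudoeffective. A nef divisor class is a limit of ample classes. Hence it is pseudoeffective, and its product with any nef class is nef.

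Following Fulger and Lehmann \cite{FL}, we call $\alpha\in N^k(X)$ \emph{universally pseudoeffective} if $f^*\alpha$ is pseudoeffective for every morphism $f:V\to X$ from a smooth projective variety. Such a class is pseudoeffective, as we may take $V=X$. Its product with any nef class $\beta$ is nef. Indeed, if $f:V\to X$ resolves a subvariety $Z$ of the appropriate dimension, then $\alpha\cdot\beta\cdot[Z]=f^*\alpha\cdot f^*\beta\geq0$.

\subsection{Complexity and modality}
Let $B$ be a connected solvable linear algebraic group acting on a projective variety $X$. The \emph{modality} of the action is the maximum of $\operatorname{trdeg}\CC(W)^B$ over all $B$-stable subvarieties $W\subseteq X$. If $B$ is a Borel subgroup of a connected reductive group $G$ acting on $X$, the \emph{complexity} of the $G$-action is $\operatorname{trdeg}\CC(X)^B$. We use three classical theorems.

\begin{itemize}
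\item (Rosenlicht \cite{Ro}) Every $B$-stable subvariety $W$ has a dense $B$-stable open subset $W^\circ$ with a surjective morphism $W^\circ\to Y^\circ$ whose fibers are the $B$-orbits. Here $Y^\circ$ is a variety with function field $\CC(W)^B$.
\item (Hirschowitz \cite{Hi}; see also \cite{FMSS} and \cite[Proposition 3.1]{Li}) Every effective cycle on $X$ is rationally equivalent to an effective cycle with $B$-stable components.
\item (Vinberg \cite{Vi}; see also \cite{Kn}) The complexity of an action of a connected reductive group equals the modality of the action of a Borel subgroup.
\end{itemize}

\subsection{Flat families}
Let $X$ and $Y$ be smooth projective varieties. A \emph{family} in $X$ with base $Y$ is a closed subscheme $U\subseteq Y\times X$ that is flat over $Y$ with fibers of pure dimension $e$. For $\alpha\in N^k(X)$, we set
\[\alpha_U:=\pr_{Y*}\left(\pr_X^*\alpha\cdot[U]\right)\in N^{k-e}(Y).\]
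The next two lemmas are standard, and we include their short proofs.

\begin{lem}\label{lem:family}
Let $g:Y'\to Y$ be a morphism of smooth projective varieties, and let $U'=Y'\times_YU$. Then $g^*\alpha_U=\alpha_{U'}$. If $\alpha$ is nef, then so is $\alpha_U$.
\end{lem}

\begin{proof}
The Gysin pullback along $g$ commutes with flat pullback and with proper pushforward \cite[Theorem 6.2 and Proposition 6.6]{Fu}. The first fact gives $(g\times\mathrm{id})^*[U]=[U']$, and the second then gives $g^*\alpha_U=\alpha_{U'}$. If $g$ resolves a subvariety $Z\subseteq Y$ of dimension $k-e$, we obtain $\alpha_U\cdot[Z]=\alpha\cdot\pr_{X*}[U']$. This is nonnegative when $\alpha$ is nef, because $\pr_{X*}[U']$ is an effective $k$-cycle.
\end{proof}

\begin{lem}\label{lem:flatten}
Let $W\subseteq X$ be a subvariety, and let $\varphi:W^\circ\to Y^\circ$ be a dominant morphism from a dense open subset of $W$ to a variety. After shrinking $Y^\circ$ and replacing $W^\circ$ by its preimage, there is a smooth projective compactification $Y$ of $Y^\circ$ with the following properties. The closure $U\subseteq Y\times X$ of the graph of $\varphi$ is a family, and for $y\in Y^\circ$ the fiber $U_y$ is the reduced closure of $\varphi^{-1}(y)$. We may choose $Y$ to dominate any given projective model of $Y^\circ$.
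\end{lem}

\begin{proof}
Let $U^\circ$ be the closure of the graph in $Y^\circ\times X$. We shrink $Y^\circ$ so that it is smooth and quasi-projective and $U^\circ$ is flat over it with reduced fibers. The complement of the graph in $U^\circ$ has dimension less than $\dim W$, so after shrinking again it contains no component of a fiber. Now choose $Y$ so that the induced morphisms from $Y^\circ$ to the Hilbert scheme of $X$ and to the given model extend to $Y$. The pullback of the universal subscheme is flat over $Y$, so it is the closure of $U^\circ$.
\end{proof}

\section{A criterion for universal pseudoeffectivity}\label{sec:criterion}
The aim of this section is Theorem \ref{thm:positive}. We begin with varieties of small dimension, where no group is needed; compare the discussion of divisors and curves in \cite{FL}.

\begin{lem}\label{lem:three}
On a smooth projective variety $Y$ of dimension at most three, every nef class $\gamma$ is universally pseudoeffective.
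\end{lem}

\begin{proof}
Let $g:V\to Y$ be a morphism from a smooth projective variety, and let $\beta$ be a nef class on $V$ of codimension complementary to that of $g^*\gamma$. We must show that $g^*\gamma\cdot\beta\geq0$.

Apply Lemma \ref{lem:flatten} to $V\to g(V)$. We get a morphism $\mu:\widetilde Y\to Y$, birational onto $g(V)$, and a family $U\subseteq\widetilde Y\times V$ that maps birationally onto $V$. The two composite morphisms from $U$ to $Y$ agree, so the projection formula gives
\[g^*\gamma\cdot\beta=\mu^*\gamma\cdot\beta_U.\]
By Lemma \ref{lem:family}, the right side is a product of two nef classes of complementary codimensions on $\widetilde Y$. Since $\dim\widetilde Y\leq3$, one of them has codimension at most one and is therefore pseudoeffective. So the product is nonnegative.
\end{proof}

The next lemma reduces an invariant correspondence to this case.

\begin{lem}\label{lem:correspondence}
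Let a connected solvable linear algebraic group $B$ act on a smooth projective variety $X$ with modality at most three. Let $V$ be a smooth projective variety with trivial $B$-action, and let $Z\subseteq X\times V$ be a $B$-stable subvariety. If $\alpha$ is a nef class on $X$, then $\pr_{V*}(\pr_X^*\alpha\cdot[Z])$ is pseudoeffective.
\end{lem}

\begin{proof}
The subvariety $W=\pr_X(Z)$ is $B$-stable. Let $\varphi:W^\circ\to Y^\circ$ be a Rosenlicht quotient, and let $U\subseteq Y\times X$ be the family given by Lemma \ref{lem:flatten}. Then $\dim Y\leq3$, and the fibers of $U$ over $Y^\circ$ are orbit closures.

Put $Z^\circ=Z\cap(W^\circ\times V)$, a dense open subset of $Z$, and let $R\subseteq Y\times V$ be the closure of $(\varphi\times\mathrm{id})(Z^\circ)$. Since $B$ acts trivially on $V$, the fibers of $\varphi\times\mathrm{id}$ are $B$-orbits, and $Z^\circ$ is a union of such fibers. Hence $U_y\times\{v\}\subseteq Z$ for a general point $(y,v)\in R$.

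Choose a resolution $Y'\to R$, with projections $g:Y'\to Y$ and $q:Y'\to V$, and put $U'=Y'\times_YU$. The scheme $U'$ is flat over $Y'$ with integral general fiber, so it is irreducible and generically reduced. The morphism $(y',x)\mapsto(x,q(y'))$ maps $U'$ birationally onto $Z$, with rational inverse $(x,v)\mapsto((\varphi(x),v),x)$. By the projection formula and Lemma \ref{lem:family},
\[\pr_{V*}(\pr_X^*\alpha\cdot[Z])=q_*\alpha_{U'}=q_*g^*\alpha_U.\]
The class $\alpha_U$ is nef by Lemma \ref{lem:family}. So $g^*\alpha_U$ is pseudoeffective by Lemma \ref{lem:three}, and so is its pushforward.
\end{proof}

\begin{thm}\label{thm:modality}
Let a connected solvable linear algebraic group $B$ act on a smooth projective variety $X$ with modality at most three. Then every nef class on $X$ is universally pseudoeffective. In particular, $X$ satisfies (G1) and (G2).
\end{thm}

\begin{proof}
Let $\alpha$ be nef, and let $f:V\to X$ be a morphism from a smooth projective variety. Let $B$ act on $X\times V$ through the first factor. By Hirschowitz's theorem, the graph of $f$ is rationally equivalent to a cycle $\sum m_i[Z_i]$ with $m_i>0$ and each $Z_i$ stable under $B$. Therefore
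\[f^*\alpha=\sum m_i\,\pr_{V*}(\pr_X^*\alpha\cdot[Z_i]),\]
and every term is pseudoeffective by Lemma \ref{lem:correspondence}.
\end{proof}

Theorem \ref{thm:positive} follows at once from Theorem \ref{thm:modality} and Vinberg's theorem. Here are some varieties to which these results apply.

\begin{cor}
The following varieties satisfy (G1) and (G2):
\begin{enumerate}
\item every smooth projective fourfold with a nontrivial action of $\Gm$ or $\Ga$;
\item the Hilbert scheme of four points on $\PP^2$;
\item the component of the Hilbert scheme of $\PP^3$ containing the twisted cubics.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), the general orbit has codimension three and every proper subvariety has dimension at most three, so the modality is at most three.

In (2), four general points have finite stabilizer in $\mathrm{PGL}(3)$. A Borel subgroup has dimension five, so the complexity is $8-5=3$.

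The variety in (3) is smooth \cite{PS} and has the open orbit $\mathrm{PGL}(4)/\mathrm{PGL}(2)$. Its complexity is thus the codimension of a general $\mathrm{PGL}(2)$-orbit in the six-dimensional variety of flags in $\PP^3$. A general point of $\PP^3$ already has finite stabilizer in $\mathrm{PGL}(2)$, so this codimension is three.
\end{proof}

In modality one we can replace ``pseudoeffective'' by ``effective.'' For torus actions, the following statement is due to N{\o}dland \cite{No}.

\begin{prop}
Suppose that the modality in Theorem \ref{thm:modality} is at most one. Then every cone of effective cycles on $X$ is rational polyhedral, and every nef class is effective.
\end{prop}

\begin{proof}
By Hirschowitz's theorem, it suffices for the first claim to show that the $B$-stable subvarieties of $X$ have finitely many numerical classes. We prove this for those contained in a $B$-stable closed set $W$, by Noetherian induction. We may assume that $W$ is irreducible. Take $W^\circ\to Y^\circ$ and $U$ as in the proof of Lemma \ref{lem:correspondence}. Since $\dim Y^\circ\leq1$, a $B$-stable subvariety of $W$ that meets $W^\circ$ is either $W$ or a fiber $U_y$, and all such fibers have the same class. The remaining ones lie in $W\setminus W^\circ$, where induction applies. The effective cones are therefore polyhedral and closed, so the second claim follows from (G1).
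\end{proof}

\section{Two nef classes on the square of a rational surface}\label{sec:seed}
Both of our counterexamples start from the proposition below. The classes in it are explicit instances of the weakly positive forms used in \cite{DELV}, chosen so that they descend to a product of rational surfaces.

\begin{prop}\label{prop:seed}
There are a surface $S$, obtained from $\PP^2$ by a sequence of point blowups, and nef classes $\gamma,\gamma'\in N^2(S\times S)$ with $\gamma\cdot\gamma'<0$. Both classes are polynomials in divisor classes.
\end{prop}

\begin{proof}
Let $E=\CC/\mathbb{Z}[i]$, let $A=E\times E$, and let $K=A/\mu_4$ be the quotient by the scalar action of the fourth roots of unity. We first recall why $K$ is rational. Write $E$ as $y^2=x^3-x$, with a generator of $\mu_4$ acting by $(x,y)\mapsto(-x,iy)$. The functions $u=x_1/x_2$ and $v=y_1/y_2$ on $A$ are invariant, and
\[x_2^2=\frac{v^2-u}{v^2-u^3}.\]
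So $\CC(A)=\CC(u,v)(x_2,y_2)$ has degree at most four over $\CC(u,v)$, which forces $\CC(K)=\CC(u,v)$. Resolving a birational map $\PP^2\dashrightarrow K$ by point blowups gives a birational morphism $S\to K$.

Let $z_1,z_2$ be the linear coordinates on $A$. Each of the linear forms $\ell=z_1,\ z_2,\ z_1+z_2,\ z_1+iz_2$ induces a morphism $K\to E/\mu_4\simeq\PP^1$. The pullback to $A$ of the class of a point is a positive multiple of $i\,d\ell\wedge d\bar\ell$. These four forms span the constant real $(1,1)$-forms on $A$. Thus every such form is the pullback of a real Cartier divisor class on $K$.

On $A\times A$, with coordinates $z_1,z_2,w_1,w_2$, put
\[\omega=dz_1\wedge dw_1+dz_2\wedge dw_2\qquad\text{and}\qquad\kappa=\sum_{j=1}^2\left(i\,dz_j\wedge d\bar z_j+i\,dw_j\wedge d\bar w_j\right),\]
and consider the real $(2,2)$-forms
\[\eta=\omega\wedge\bar\omega=\sum_{j,k=1}^2(i\,dz_j\wedge d\bar z_k)\wedge(i\,dw_j\wedge d\bar w_k)\qquad\text{and}\qquad\eta'=\tfrac12\kappa^2-\eta.\]
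On a complex plane in $\CC^4$ with orthonormal basis $e_1,e_2$, the form $\frac12\kappa^2$ restricts to a positive volume form, and $\eta$ restricts to $|\omega(e_1,e_2)|^2$ times that form. The Cauchy--Schwarz inequality gives $|\omega(e_1,e_2)|\leq1$. So $\eta$ and $\eta'$ have nonnegative integral over every surface in $A\times A$. On the other hand, set $\mathrm{vol}=\kappa^4/24$. Then $\eta\wedge\frac12\kappa^2=2\,\mathrm{vol}$ and $\eta\wedge\eta=\omega^2\wedge\bar\omega^2=4\,\mathrm{vol}$, so
\[\eta\wedge\eta'=-2\,\mathrm{vol}.\]

Both $\eta$ and $\eta'$ are real quadratic polynomials in constant real $(1,1)$-forms pulled back from the two factors $A$. They are therefore the pullbacks of real quadratic polynomials $P$ and $P'$ in Cartier divisor classes on $K\times K$. The morphism $A\times A\to K\times K$ is finite and surjective. By the projection formula, $P$ and $P'$ are nonnegative on every surface in $K\times K$, and $PP'$ has negative degree. Their pullbacks $\gamma$ and $\gamma'$ under the birational morphism $S\times S\to K\times K$ have the required properties.
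\end{proof}

\section{Torus actions with finitely many fixed points}\label{sec:torus}
We now prove Theorem \ref{thm:torus}. The product of $S\times S$ with a toric surface fails (G1), but its fixed locus consists of copies of $S\times S$. We remove these by letting the fiber degenerate over a divisor in the toric surface. This divisor will contain all the fixed points while missing two moving curves that meet each other, and our nef classes will be supported over those curves.

\subsection{Degenerating a rational surface}
By a \emph{good degeneration} of a smooth projective variety $Y$, we mean a smooth projective morphism $\rho:\mathcal{Y}\to\A^1$ with $\rho^{-1}(1)=Y$, together with a $\Gm$-action on $\mathcal{Y}$ that lifts the standard action on $\A^1$ and has finitely many fixed points. We also require a $\Gm$-linearized $\rho$-ample line bundle.

\begin{lem}\label{lem:degeneration}
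Let $S$ be obtained from $\PP^2$ by a sequence of point blowups. Then $S$ and $S\times S$ have good degenerations.
\end{lem}

\begin{proof}
Write $S=S_r\to\cdots\to S_0=\PP^2$, where $S_{j+1}$ is the blowup of a point $p_j\in S_j$. Let $T_0$ be the diagonal torus acting on $\PP^2$. Let $\mathcal{C}$ be the finite collection of toric surfaces obtained from $\PP^2$ by at most $r$ successive blowups of $T_0$-fixed points. Choose a one-parameter subgroup $\lambda:\Gm\to T_0$ that pairs nontrivially with all tangent weights at all fixed points of all members of $\mathcal{C}$. On each member of $\mathcal{C}$, the groups $\lambda(\Gm)$ and $T_0$ then have the same fixed points.

Start with $\mathcal{S}_0=\PP^2\times\A^1$ and the action $t\cdot(x,z)=(\lambda(t)x,tz)$. Suppose that we have a smooth projective equivariant morphism $\mathcal{S}_j\to\A^1$ whose fiber over $1$ is $S_j$. Suppose also that its fiber over $0$ is obtained from $\PP^2$ by $j$ blowups of $T_0$-fixed points, with $\Gm$ acting through $\lambda$. By properness, the closure of the orbit of $p_j$ is a section over $\A^1$. This section is $\Gm$-stable, so it meets the fiber over $0$ at a point fixed by $\lambda(\Gm)$, and hence by $T_0$. Blowing up a section of a smooth morphism gives a smooth morphism and commutes with passing to fibers. So the blowup $\mathcal{S}_{j+1}$ of this section has the same properties, with $j+1$ in place of $j$.

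The fixed points of $\mathcal{S}_r$ lie over $0$, so there are finitely many of them. A suitable combination of the pullback of $\mathcal{O}(1)$ and the exceptional divisors is relatively ample and linearized. Thus $\mathcal{S}_r$ is a good degeneration of $S$, and $\mathcal{S}_r\times_{\A^1}\mathcal{S}_r$ is a good degeneration of $S\times S$.
\end{proof}

\subsection{A fibration over a toric surface}
Let $\Sigma$ be the blowup of $\PP^2$ at the three coordinate points, with its action of $T=\Gm^2$. Let $D$ be the sum of the three exceptional curves, and put $\Sigma^\circ=\Sigma\setminus D$. All six fixed points of $\Sigma$ lie on $D$.

\begin{lem}\label{lem:fibration}
Suppose that $Y$ has a good degeneration. Then there are a smooth projective $T$-variety $X$ with finitely many fixed points and a smooth equivariant morphism $\pi:X\to\Sigma$ such that $\pi^{-1}(\Sigma^\circ)\simeq Y\times\Sigma^\circ$ over $\Sigma^\circ$, with $T$ acting only on the second factor.
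\end{lem}

\begin{proof}
Let $\rho:\mathcal{Y}\to\A^1$ be a good degeneration. Cover $\Sigma$ by its six $T$-stable charts $\Sigma_i\simeq\A^2$. On $\Sigma_i$, the divisor $D$ is defined by one of the two coordinates, which we call $z_i$. We have $z_i(tp)=\chi_i(t)z_i(p)$ for a nontrivial character $\chi_i$ of $T$. Put
\[X_i=\{(p,x)\in\Sigma_i\times\mathcal{Y}:z_i(p)=\rho(x)\}.\]
This is a base change of $\rho$, so it is smooth and projective over $\Sigma_i$. The function $z_j/z_i$ is a unit on $\Sigma_i\cap\Sigma_j$, and we glue $X_i$ to $X_j$ over this open set by
\[(p,x)\longmapsto\left(p,\ (z_j/z_i)(p)\cdot x\right).\]
These maps satisfy the cocycle condition and define a smooth proper morphism $\pi:X\to\Sigma$. The linearization glues the pullbacks of the $\rho$-ample line bundle to a $\pi$-ample line bundle. Hence $X$ is smooth and projective.

Over $\Sigma^\circ$, the maps $(p,x)\mapsto(z_i(p)^{-1}\cdot x,\,p)$ glue to an isomorphism with $Y\times\Sigma^\circ$. Let $T$ act on $X_i$ by $t\cdot(p,x)=(tp,\chi_i(t)\cdot x)$. Under this isomorphism, each of these actions becomes the action on the second factor. They therefore agree on overlaps and define an action on $X$. A $T$-fixed point lies over the origin of some $\Sigma_i$. The fiber there is $\rho^{-1}(0)$, and $T$ acts on it through the surjection $\chi_i:T\to\Gm$. So there are finitely many fixed points.
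\end{proof}

\subsection{The nef classes}
\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $S$, $\gamma$ and $\gamma'$ from Proposition \ref{prop:seed}, and put $Y=S\times S$. Lemmas \ref{lem:degeneration} and \ref{lem:fibration} give a smooth projective sixfold $X$ on which $T$ acts with finitely many fixed points. It contains $Y\times\Sigma^\circ$ as an open subset, so it is rational and has complexity four.

Since $X$ is smooth, every line bundle on $Y\times\Sigma^\circ$ extends to $X$. Write $\gamma$ and $\gamma'$ as polynomials in classes of line bundles on $Y$. Pull these bundles back to $Y\times\Sigma^\circ$ and extend them to $X$. Let $\Gamma,\Gamma'\in N^2(X)$ be the same polynomials in the extensions.

A line $\ell\subset\PP^2$ that misses the three coordinate points is a complete curve in $\Sigma^\circ$. Its preimage is $X_\ell=Y\times\ell$. The restrictions of $\Gamma$ and $\Gamma'$ to $X_\ell$ are the pullbacks of $\gamma$ and $\gamma'$, so they are nef. Let $h\in N^1(X)$ be the common class of the divisors $X_\ell$, and define
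\[\alpha=h\cdot\Gamma\qquad\text{and}\qquad\beta=h\cdot\Gamma'.\]

Let $Z\subset X$ be a threefold. The divisors $X_\ell$ have no common point, so we can choose $\ell$ with $Z\not\subseteq X_\ell$. Then $h\cdot[Z]$ is represented by an effective $2$-cycle on $X_\ell$, on which $\Gamma$ and $\Gamma'$ are nonnegative. Thus $\alpha$ and $\beta$ are nef. Two general lines meet transversally in one point of $\Sigma^\circ$, so $h^2$ is the class of a fiber $Y$. This gives
\[\alpha\cdot\beta=\gamma\cdot\gamma'<0,\]
so neither class is pseudoeffective.

For $n>6$, take $X\times\PP^{n-6}$ with the action of $T\times\Gm^{n-6}$. It again has complexity four and finitely many fixed points. Let $H$ be the hyperplane class of the second factor. For $3\leq k\leq n-3$, the classes $\alpha\cdot H^{k-3}$ and $\beta\cdot H^{n-3-k}$ are nef, and their product is $\alpha\cdot\beta<0$. So the first is a nef class of codimension $k$ that is not pseudoeffective.
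\end{proof}

A general one-parameter subgroup has the same fixed points as the whole torus. So for smooth projective varieties with a $\Gm$-action having finitely many fixed points, (G1) and (G2) hold in dimension at most four and can fail in every dimension at least six.

\section{Actions with an open orbit}\label{sec:open}
It remains to prove Theorem \ref{thm:open}. We place the classes of Proposition \ref{prop:seed} in the boundary of the open orbit. The following lemma turns a class that is nef only on a subvariety into a class that is nef on the whole blowup. We omit pullbacks from the notation.

\begin{lem}\label{lem:blowup}
Let $X$ be the blowup of a smooth projective variety $X_1$ along a smooth subvariety $Z$, with exceptional divisor $E$. Let $H$ be an ample divisor on $X_1$ such that $\xi=H-E$ is ample. Suppose that $\Gamma\in N^2(X_1)$ is a polynomial in divisor classes and that $\Gamma|_Z$ is nef. Then $\xi\cdot\Gamma+NH^3$ is nef on $X$ for all sufficiently large $N$.
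\end{lem}

\begin{proof}
The class $\Gamma$ is a real linear combination of products $L_1L_2$ of ample classes. Each such product is nef, and for large $c$ so is
\[c^2H^2-L_1L_2=cH(cH-L_2)+(cH-L_1)L_2.\]
Hence $\Gamma+NH^2$ is nef for large $N$.

Let $W\subset X$ be a threefold. If $W\subseteq E$, then $\xi\cdot[W]$ is represented by an effective $2$-cycle with rational coefficients lying over $Z$. So $\xi\cdot\Gamma\cdot[W]\geq0$, and also $H^3\cdot[W]\geq0$. If $W\not\subseteq E$, then $E\cdot[W]$ is effective, and
\[(\xi\cdot\Gamma+NH^3)\cdot[W]=(\Gamma+NH^2)\cdot\xi\cdot[W]+NH^2\cdot E\cdot[W]\geq0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:boundary}
Let an algebraic group $G$ act on a smooth projective variety $X_0$. Suppose that $X_0$ contains a smooth $G$-stable subvariety $F\times Y_0$ of codimension $r\geq3$, where $G$ acts only on $F$ and $Y_0$ is a rational fourfold. Then there is a sequence of blowups $X\to X_0$, with smooth $G$-stable centers lying over $F\times Y_0$, such that $X$ does not satisfy (G2).
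\end{prop}

\begin{proof}
Let $C\subsetneq Y_0$ be a smooth subvariety, and blow up $X_0$ along the $G$-stable center $F\times C$. The strict transform of $F\times Y_0$ is $F\times\mathrm{Bl}_CY_0$. If $C$ is a divisor, this strict transform is again $F\times Y_0$, and the exceptional divisor restricts on it to $F\times C$. We use this operation in two ways.

First, resolution of indeterminacy gives a sequence of blowups with smooth centers $Y\to Y_0$ such that $Y$ has a birational morphism to the variety $S\times S$ of Proposition \ref{prop:seed}. We perform the corresponding blowups of $X_0$. The pullbacks of $\gamma$ and $\gamma'$ to $Y$ are nef with negative product, and we denote them by the same letters.

Second, write $\gamma$ and $\gamma'$ as polynomials in the classes of smooth very ample divisors $D_1,\ldots,D_m$ on $Y$. We blow up $F\times D_1,\ldots,F\times D_m$ in turn, each time inside the current copy of $F\times Y$. The result is a smooth projective $G$-variety $X_1$ containing $Z=F\times Y$ in codimension $r$, such that each class $[F\times D_i]$ is the restriction of a divisor class on $X_1$. So there are polynomials in divisor classes $\Gamma,\Gamma'\in N^2(X_1)$ that restrict on $Z$ to the pullbacks of $\gamma$ and $\gamma'$.

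Let $X$ be the blowup of $X_1$ along $Z$. With the notation of Lemma \ref{lem:blowup}, the classes
\[\alpha=\xi\cdot\Gamma+NH^3\qquad\text{and}\qquad\beta=\xi\cdot\Gamma'+NH^3\]
are nef for large $N$. Fix $p\in F$, and let $W\subset X$ be the preimage of $\{p\}\times Y$. It is a $\PP^{r-1}$-bundle over $Y$, and $\xi$ restricts to the hyperplane class on its fibers. Since $\xi$ is ample, $\xi^{r-3}\cdot[W]$ is an effective class of dimension six. Classes of codimension at least five pulled back from $X_1$ vanish on $W$, because $\dim Y=4$. Therefore
\[\alpha\cdot\beta\cdot\xi^{r-3}\cdot[W]=\xi^{r-1}\cdot\Gamma\cdot\Gamma'\cdot[W]=\gamma\cdot\gamma'<0,\]
and $\alpha\cdot\beta$ is not nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $\mathrm{PGL}(2)$ act by left multiplication on the projective space $\PP^3$ of $2\times2$ matrices. The matrices of rank one form a quadric $\PP^1\times\PP^1$, whose factors record the image and the kernel. The group acts only on the first factor. Thus $X_0=(\PP^3)^4$ is an equivariant compactification of $G=\mathrm{PGL}(2)^4$, and its boundary contains $F\times Y_0=(\PP^1)^4\times(\PP^1)^4$ in codimension four. Proposition \ref{prop:boundary} applies, and its blowups leave the open orbit unchanged. A Borel subgroup has dimension eight and acts freely on $G$, so the complexity is $12-8=4$.

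The group $\Ga^7$ acts on $X_0=\PP^7$ by translations and fixes the hyperplane at infinity pointwise. Here we apply Proposition \ref{prop:boundary} with $F$ a point and $Y_0$ a linear $\PP^4$ in that hyperplane.
\end{proof}

The group $\Ga^7$ is solvable and has an open orbit in this last example. So in Theorem \ref{thm:modality}, the modality cannot be replaced by the codimension of a general orbit.

\end{document}
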